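\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mainDefinition}{Definition}
\newtheorem{mainRemark}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
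\setlength{\parindent}{0cm}
\setlength{\parskip}{0.6em}

\title{Unirational Galois Covers of the Space of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the unirational finite Galois covers of the space of squarefree complex polynomials of degree $n\geq 5$. Modulo the image of the centre of the braid group, the Galois group is a quotient of $S_n$, with five exceptions in degrees $5$ and $6$. We also decide, for all $n$ and $r$, whether adjoining an $r$th root of the discriminant gives a unirational variety. The main tool is a group-theoretic criterion for a finite cover of the moduli space of unordered points on a line to be of general type. It applies in particular to hyperelliptic curves of genus at least three with a full level structure of level at least three.
\end{abstract}

\maketitle

\section*{Introduction}

Let $U_n$ be the space of monic complex polynomials of degree $n$ with distinct roots. The discriminant is a unit on $U_n$, so for each $r>0$ there is a cyclic \'etale cover
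\[
Y_{n,r}=\big\{\,(P,y)\in U_n\times\C \;\big|\; y^r=\disc(P)\,\big\}.
\]
The double cover $Y_{n,2}$ is unirational, because it is dominated by the space of ordered roots. Its rationality is Noether's problem for the alternating group, recently solved by Scavia, Tschinkel and Zhang \cite{STZ}. For $r\geq3$ the roots of $P$ no longer give a parameterisation, and one can ask whether anything else does.

The question makes sense for every finite Galois cover of $U_n$. These covers correspond to the finite quotients of the braid group $B_n=\pi_1(U_n)$, and they include all full level structures on hyperelliptic curves. Some unirational examples of low degree are classical. For $n\leq 5$ the quotient of $B_n$ by the cubes of its generators is a complex reflection group \cite{Cox}, and the cover is the complement of a hyperplane arrangement \cite{OS}. Others come from theta constants in genus two.

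In this article we find all the unirational Galois covers for $n\geq5$. Write $\sigma_1,\dots,\sigma_{n-1}$ for the standard generators of $B_n$, and $z_k=(\sigma_1\cdots\sigma_{k-1})^k$ for the full twist on the first $k$ strands. The central element $z_n$ comes from rescaling the roots, and it has no effect on the birational type of a cover.

\begin{mainDefinition}
Let $Y\to U_n$ be a connected finite \'etale Galois cover with group $G$. Its \textit{reduced group} is $\overline G=G/\langle z_n\rangle$, regarded as a quotient of $B_n$.
\end{mainDefinition}

For $n=5$ and $n=6$, the homology of the genus two curve $y^2=P(x)$ gives a homomorphism $B_n\to\Sp_4(\Z)$. This accounts for case (b) below, where $\Gamma(2,4)$ is Igusa's congruence subgroup.

\begin{mainTheorem}\label{thmA}
Let $n\geq5$ and let $Y\to U_n$ be a connected finite \'etale Galois cover. The following are equivalent:
\begin{enumerate}
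\item $Y$ is unirational;
\item $Y$ is rationally connected;
\item the reduced group of $Y$ is one of:
\begin{enumerate}[label=(\alph*)]
\item the quotients $1$, $\Z/2$ and $S_n$ given by permuting the roots;
\item for $n=5$ or $6$, the image of $B_n$ in $\PSp_4(\F_3)$ or in $\Sp_4(\Z)/\Gamma(2,4)$, which is $\PSp_4(\F_3)$ or an extension $2^4.S_n$ respectively;
\item for $n=6$, the cyclic quotient $\Z/5$.
\end{enumerate}
\end{enumerate}
\end{mainTheorem}

For roots of the discriminant we give the answer in every degree.

\begin{mainTheorem}\label{thmB}
Let $n\geq2$ and $r\geq1$, and set $d=\gcd(r,n(n-1))$. Then $Y_{n,r}$ is unirational if $d\leq2$ or $(n,d)$ is one of $(3,3)$, $(4,3)$, $(6,5)$. In all other cases it is not rationally connected.
\end{mainTheorem}

The obstructions are pluricanonical forms. Let $\Gamma_N$ be the mapping class group of the sphere with $N$ unordered marked points. For a subgroup $\Gamma$ of finite index, let $X_\Gamma$ be the quotient of Teichm\"uller space by $\Gamma$. It is a finite cover of $M_{0,N}/S_N$. The next theorem does not require $\Gamma$ to be normal.

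\begin{mainTheorem}\label{thmC}
Let $N\geq7$, and let $\Gamma\subset\Gamma_N$ be a subgroup of finite index containing no conjugate of
\[
\sigma_1^2,\qquad \sigma_1\sigma_2\qquad\text{or}\qquad \sigma_1\sigma_3 .
\]
Then $X_\Gamma$ has non-negative Kodaira dimension. If $N\geq8$, it is of general type.
\end{mainTheorem}

For example, every component of the moduli space of hyperelliptic curves of genus $g\geq3$ with full level $q\geq3$ is of general type (corollary \ref{hyperelliptic}). Both bounds on $N$ are sharp (remark \ref{sharp}).

\begin{mainRemark}
The three braids in theorem \ref{thmC} occur as monodromies where the discriminant vanishes to order two. The second is the local monodromy of Mestre's pencils of polynomials with square discriminant \cite{Mes90}.
\end{mainRemark}

We extend forms over singularities by the method of Harris and Mumford \cite{HM}, using a logarithmic form of the Reid--Tai sum. The closest earlier results concern particular covers: Hurwitz spaces with ordered branch points \cite{FM}, pointed hyperelliptic curves \cite{Sch,BM} and curves with a torsion line bundle \cite{CF}. In our setting there is no modular description of the cover. We instead list the monodromies around which a form can have a pole, and then ask whether they lie in $\Gamma$. The positive cases (a) and (b) of theorem \ref{thmA} are deduced from the classical examples. Our contribution is case (c), the completeness of the lists and theorem \ref{thmC}. Non-cyclic covers of $U_4$ are not classified here.

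The sections are as follows:
\begin{itemize}[leftmargin=0cm]
\item[] \textbf{Section \ref{review}:} Recall what we need about braids, $\Mbar_{0,N}$ and curves of genus two.
\item[] \textbf{Section \ref{local}:} Bound the order of a pluricanonical form along a divisor in terms of a stable curve with an automorphism.
\item[] \textbf{Section \ref{large}:} Prove theorem \ref{thmC} and apply it to Galois covers.
\item[] \textbf{Section \ref{small}:} Treat five and six marked points, and prove theorems \ref{thmA} and \ref{thmB}.
\end{itemize}

\textbf{Conventions.} We work over $\C$. Rational connectedness and pluricanonical forms refer to a smooth projective model. Unirational varieties are rationally connected. A variety of positive dimension dominated by a rationally connected variety has no non-zero pluricanonical form \cite[IV.3]{Kol}.

\textbf{Notation:}
\begin{itemize}
\item $\ncl{\,\cdot\,}$ denotes normal closure, and $T_e$ is the Dehn twist about a curve $e$.
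\item $\Gamma_{n+1}^*\subset\Gamma_{n+1}$ is the stabiliser of a marked point, which we call $*$.
\item The \textit{special points} of a component of a stable curve are its marked points and nodes. A marked point \textit{carries} itself, and a node \textit{carries} the marked points on its far side.
\end{itemize}

\section{Review of Braids and Pointed Rational Curves}\label{review}

\subsection{Braid Groups and Mapping Class Groups}

We use the standard isomorphisms
\[
\Gamma_{n+1}^*\cong B_n/\langle z_n\rangle
\qquad\text{and}\qquad
\Gamma_n\cong B_n/\ncl{z_n,z_{n-1}},
\]
for which see \cite[Ch.~5 and 9]{Primer}. The point $*$ is the point at infinity. In $\Gamma_{n+1}^*$ the conjugates of $z_{n-1}$ are the twists about curves enclosing $*$ and one other marked point.

\begin{lemma}\label{reduction}
Let $n\geq3$, let $Y\to U_n$ have reduced group $\overline G$, and let $\Gamma=\ker(\Gamma_{n+1}^*\to\overline G)$.
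\begin{enumerate}
\item $Y$ is birational to $X_\Gamma\times\mathbb A^2$.
\item Suppose $n\geq5$ and $z_{n-1}\in\Gamma$, and let $\Gamma'=\ker(\Gamma_n\to\overline G)$. Forgetting $*$ gives a dominant map $X_\Gamma\to X_{\Gamma'}$. Its generic fibre is the genus zero curve on which the $n$ points lie.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $U_n\to M_{0,n+1}/S_n$ is generically a trivial principal bundle under the affine group, and $z_n$ generates the fundamental group of the fibre. So the cover with group $\overline G$ contains $W\times\mathbb A^1\times\mathbb G_m$ for some open $W\subset X_\Gamma$. Over this set, $Y$ is obtained by adjoining a $k$th root of a unit $ut^j$. Here $u$ is a unit on $W$ and $t$ is the coordinate on $\mathbb G_m$. Since $z_n$ generates the covering group, $j$ is prime to $k$, and (1) follows. For (2), note that $\Gamma$ is the full preimage of $\Gamma'$.
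\end{proof}

An \textit{arc} will be an embedded path between two marked points, neither of them $*$, which avoids the other marked points. Two arcs are \textit{adjacent} if they meet exactly in one common endpoint. Each arc $c$ defines a half twist $\sigma_c$. The following is the well-suited arc criterion of \cite{LM,CKM}.

\begin{lemma}\label{arcs}
Let $n\geq5$, let $\Lambda$ be $\Gamma_n$ or $\Gamma_{n+1}^*$, and let $\Gamma\subset\Lambda$ be normal. Then $\Lambda/\Gamma$ is cyclic in each of these cases:
\begin{enumerate}
\item The half twists along two adjacent arcs commute modulo $\Gamma$.
\item Some $\gamma\in\Gamma$ takes an arc $c$ to an arc adjacent to, or disjoint from, $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) the braid relation makes the two half twists equal. All pairs of adjacent arcs are conjugate, so all the $\sigma_i$ have the same image. In case (2) we have $\sigma_c\equiv\sigma_{\gamma(c)}$. After conjugating, this reads $\sigma_1\equiv\sigma_2$ or $\sigma_1\equiv\sigma_3$. In the second case $\sigma_3$ commutes with $\sigma_4$. So (1) applies in both.
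\end{proof}

\subsection{The Boundary of \texorpdfstring{$\Mbar_{0,N}$}{M0,N}}\label{boundary}

Let $N\geq5$, so that $S_N$ acts faithfully on $M_{0,N}$. For $2\leq k\leq N/2$, let $D_k$ be the reduced divisor of curves with a node separating $k$ points from the others, and set $D=\sum D_k$. By \cite[\S3]{KM} the divisor $K+D$ is ample, and
\begin{align}\label{canonical}
K+D\;\sim_{\mathbb Q}\;\sum_k b_kD_k,\qquad b_k=\frac{k(N-k)}{N-1}-1.
\end{align}

The fibre of $\Omega^1(\log D)$ at $(C,x_1,\dots,x_N)$ is $V=H^0\big(C,\omega_C^{2}(\sum x_i)\big)$. For a component $C_v$, let $V_v$ be the space of quadratic differentials on $C_v$ with at most simple poles at the special points. The leading coefficients at the nodes give an exact sequence
\begin{align}\label{sequence}
0\longrightarrow\bigoplus_v V_v\longrightarrow V\longrightarrow\bigoplus_{\text{nodes}}\C\longrightarrow0 .
\end{align}

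\subsection{Reflection Groups and Curves of Genus Two}

\begin{re}\label{shephard}
For $n=3,4,5$ the group $B_n/\ncl{\sigma_1^3}$ is the complex reflection group $G_4$, $G_{25}$, $G_{32}$ respectively \cite{Cox}. Its discriminant is that of $S_n$ \cite{OS}, so the corresponding cover of $U_n$ is an open subset of an affine space. We have $G_{32}\cong\Z/3\times\Sp_4(\F_3)$. Its degrees $12,18,24,30$ are six times those of $S_5$, so $z_5$ generates its centre $\Z/6$. Hence $B_5/\ncl{\sigma_1^3,z_5}\cong\PSp_4(\F_3)$.
\end{re}

\begin{re}\label{theta}
The group $\Gamma_6$ is the genus two mapping class group modulo the hyperelliptic involution, and the $\sigma_i$ lift to Dehn twists. It therefore surjects onto $\Sp_4(\Z)/\pm1$ \cite{Primer}. The subgroup $\Gamma(2,4)$ consists of the matrices that are trivial modulo $2$ and whose two off-diagonal blocks have diagonals divisible by $4$. It is normal of index $16\cdot720$. The second order theta constants make the corresponding Siegel threefold birational to $\P^3$ \cite{Run}.
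\end{re}

\begin{re}\label{conic}
The even degree invariants of a binary sextic form a polynomial ring on the Clebsch invariants $J_2,J_4,J_6,J_{10}$. The last generator may be replaced by the discriminant \cite{Igu}. By \cite{Mes91}, the genus zero curve over the generic point of $M_{0,6}/S_6$ is a conic $\sum_{i,j=1}^3c_{ij}\xi_i\xi_j=0$ with
\[
c_{11}=2J_6+\tfrac13J_2J_4,\qquad c_{12}=\tfrac23(J_4^2+J_2J_6),\qquad c_{22}=J_{10}.
\]
\end{re}

\section{Pluricanonical Forms Along a Divisor}\label{local}

\textbf{Section \ref*{local} Notation:} We fix $N\geq5$, a subgroup $\Gamma\subset\Gamma_N$ of finite index, a smooth projective model $X$ of $X_\Gamma$ and a prime divisor $E\subset X$.

\subsection{The Degeneration Attached to a Divisor}

Let $X'$ be the normalisation of $X$ in a compositum of $\C(X)$ and $\C(M_{0,N})$. It is Galois over $X$, with group contained in $S_N$, and there is an equivariant rational map $f:X'\dashrightarrow\Mbar_{0,N}$. Choose a prime divisor $E'$ over $E$ and a general point on it. Near this point:
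\begin{itemize}
\item $f$ is regular, and $f^{-1}(D)\subset E'$;
\item there are coordinates $(s,y_2,\dots,y_{N-3})$ with $E'=\{s=0\}$, in which a generator $g\in S_N$ of the inertia group acts by $s\mapsto e^{2\pi i/\ell}s$;
\item $t=s^\ell$ and the $y_i$ are coordinates on $X$.
\end{itemize}
The image of the point is a stable curve $C$ whose moduli point is fixed by $g$. So $g$ is induced by a unique automorphism $h$ of $C$, of order $\ell$. For a node $e$ of $C$, let $t_e$ be a local equation of the corresponding branch of $D$, and set
\[
w_e=\tfrac1\ell\ord_{E'}(f^*t_e)>0 .
\]
Finally, let $\gamma\in\Gamma$ be the monodromy of a small loop around $E$.

\begin{definition}
The divisor $E$ is \textit{ordinary} if $C$ is smooth and $h=1$. A component $C_v$ is \textit{fixed} if $h(C_v)=C_v$. In that case $\rho_v$ denotes the order of $h$ on $C_v$, and $C_v$ is \textit{rotated} if $\rho_v\geq2$.
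\end{definition}

\begin{lemma}\label{monodromy}
\leavevmode
\begin{enumerate}
\item The class $\gamma$ has a representative that permutes annuli around the vanishing cycles and agrees with $h^{\pm1}$ outside them. For a suitable orientation of the loop, $\gamma^\ell=\prod_eT_e^{\ell w_e}$.
\item If a node $e$ joins fixed components $C_v$ and $C_{v'}$, then $\operatorname{lcm}(\rho_v,\rho_{v'})\,w_e\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull the universal curve back to the $s$-disc. Then $\gamma$ is transport from $s$ to $e^{2\pi i/\ell}s$, followed by the identification of these two fibres given by $g$. Away from the nodes the family is topologically trivial, which gives the first claim. Near $e$ it has the equation $uv=s^{\ell w_e}$, which gives the second.

For (2), let $k$ be the least common multiple. Then $h^k$ is the identity on both branches at $e$, so $g^k$ acts trivially on the normal line to $\{t_e=0\}$. Hence it fixes the leading term $s^{\ell w_e}$ of $f^*t_e$.
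\end{proof}

\subsection{Orders of Vanishing}

Let $g^*$ act on $V$ with eigenvalues $e^{2\pi i\theta_j}$, where $0\leq\theta_j<1$, and set $\age(h)=\sum\theta_j$. Given positive rational weights $a_k$ for $2\leq k\leq N/2$, write $a_e=a_k$ when the node $e$ corresponds to $D_k$. Define
\[
A(E)=\age(h)+\sum_ea_ew_e .
\]

\begin{lemma}\label{order}
Let $\omega$ be an $S_N$-invariant rational $m$-canonical form on $\Mbar_{0,N}$ with $\operatorname{div}(\omega)\geq m\sum(a_k-1)D_k$. Regard it as a rational form on $X$.
\begin{enumerate}
\item If $E$ is ordinary, then $\ord_E\omega\geq0$.
\item Otherwise $A(E)>0$ and $\ord_E\omega\geq m\,(A(E)-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $E$ is ordinary then $\ell=1$, and near the chosen point $f$ maps into $M_{0,N}$, where $\omega$ is regular. If $E$ is not ordinary then either $C$ has a node, or $g\neq1$ acts non-trivially on the cotangent space of $M_{0,N}$ at $C$. In both cases $A(E)>0$.

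Choose a local basis $\eta_j$ of $\Omega^1(\log D)$ with $g^*\eta_j=e^{2\pi i\theta_j}\eta_j$. Each $f^*\eta_j$ is a holomorphic combination of the invariant forms $ds/s$ and $dy_i$. Its coefficients are eigenfunctions of $g^*$, so they are divisible by $s^{\ell\theta_j}$. Now $\omega$ is a holomorphic multiple of
\[
\prod_et_e^{ma_e}\cdot(\eta_1\wedge\dots\wedge\eta_{N-3})^m ,
\]
with the exponents rounded up if necessary. So the coefficient of $f^*\omega$ with respect to $(ds/s\wedge dy_2\wedge\cdots)^m$ vanishes to order at least $m\ell A(E)$ in $s$. Since $dt/t=\ell\,ds/s$, that order equals $\ell(m+\ord_E\omega)$.
\end{proof}

\subsection{Automorphisms of Small Age}

\begin{lemma}\label{types}
Suppose that $\age(h)<1$. If no component is fixed, then $N=6$. Otherwise every rotated component has one of the following types, and $\age(h)$ is at least the sum of the corresponding numbers $\alpha$.
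\[
\begin{array}{c|c|c|c|c}
\text{type}&\rho_v&\text{fixed special points}&\begin{array}{c}\text{marked points carried by}\\ \text{the other special points}\end{array}&\alpha\\ \hline
\mathrm{(a)}&2&1&2&0\\
\mathrm{(b)}&3&1&3&1/3\\
\mathrm{(c1)}&2&2&2&1/2\\
\mathrm{(c2)}&2&1&4&1/2\\
\mathrm{(c3)}&2&0&6\ \ (N=6)&1/2\\
\mathrm{(d)}&4&1&4&3/4
\end{array}
\]
\end{lemma}

\begin{proof}
By (\ref{sequence}), the representation $V$ is a sum of terms indexed by components and nodes. We use the following fact about induced representations: if $h$ cyclically permutes $\rho$ summands of dimension $k$, then their sum has age at least $k(\rho-1)/2$.

If no component is fixed, then $h$ exchanges the two sides of a node. Each side contributes a summand of dimension $N/2-2$. So $(N-4)/4<1$, and $N=6$.

Now let $C_v$ be rotated, with $\rho=\rho_v$. Choose a coordinate $x$ in which $h$ fixes $0$ and $\infty$. The special points that are not fixed are the zeros of $R(x^\rho)$, for a polynomial $R$ of some degree $q$. If $0$ and $\infty$ are both special, then $V_v$ has the eigenbasis
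\[
\frac{x^i}{R(x^\rho)}\Big(\frac{dx}{x}\Big)^2,\qquad 1\leq i\leq q\rho-1,
\]
and its age is $q(\rho-1)/2$. If $0$ is not special we omit $i=1$, and if $\infty$ is not special we omit $i=q\rho-1$. One omission lowers the age by at most $1-1/\rho$. The two together lower it by exactly $1$.

Consider a node of $C_v$ that is not fixed and carries $k$ points. This node and the curve beyond it contribute a summand of dimension $k-1$. Its orbit therefore has age at least $(k-1)(\rho-1)/2$. Suppose that the non-fixed special points carry $j\rho$ marked points in total. Then $C_v$ and these branches together have age at least
\[
\alpha=\frac{j(\rho-1)}2-\varepsilon,
\]
where $\varepsilon$ is $0$, $1-1/\rho$ or $1$ when there are two, one or no fixed special points. In the last case $j\rho=N\geq5$. The solutions of $\alpha<1$ are those in the table.

The fixed components form a subtree of the dual graph. So the summands used for different rotated components are disjoint, and their ages add.
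\end{proof}

\begin{re}\label{halftwists}
Suppose that some component is fixed and that every rotated component has type (a). Then all components are fixed, and lemma \ref{monodromy} gives
\[
\gamma=\prod_eT_e^{w_e}.
\]
If $e$ cuts off two marked points, then $w_e\in\frac12\Z$ and $T_e^{1/2}$ means the half twist. At all other nodes $w_e\in\Z$.
\end{re}

\section{Covers with at Least Seven Marked Points}\label{large}

\textbf{Section \ref*{large} Notation:} We take $N\geq7$, and compute $A(E)$ with the weights $a_2=\frac23$ and $a_k=1$ for $k\geq3$.

\subsection{Proof of Theorem \ref{thmC}}

\begin{lemma}\label{list}
If $E$ is not ordinary and $A(E)<1$, then $\gamma$ is conjugate in $\Gamma_N$ to $\sigma_1$, $\sigma_1^2$, $\sigma_1\sigma_3$ or $\sigma_1\sigma_2$.
\end{lemma}

\begin{proof}
Lemma \ref{types} applies. As $N\geq7$, some component is fixed and type (c3) does not occur. The bounds on $w_e$ below come from lemma \ref{monodromy}(2).

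Suppose there is a component of type (d). All other rotated components then have type (a). Its fixed special point is a node $e$ carrying $N-4\geq3$ points. So $a_e=1$ and $w_e\geq\frac14$, which gives $A(E)\geq1$.

Suppose there is a component of type (c1) or (c2). One of its fixed special points is a node $e$ with at least three marked points on each side, so $a_e=1$. All other rotated components have type (a) or (b). If type (b) does not occur, then $A(E)\geq\frac12+\frac12$. If it does, then $A(E)\geq\frac12+\frac13+\frac16$.

So only types (a) and (b) occur, and every component is fixed. The rotated components are leaves of the dual graph, and no two of them meet because $N\geq7$. There is at least one node, since $E$ is not ordinary. Count each leaf together with its node. The contributions to $A(E)$ are then at least:
\begin{itemize}
\item $\frac23w_e$ with $w_e\in\frac12\Z$, if $e$ cuts off two marked points;
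\item $w_e+\frac13$ with $w_e\in\frac13\Z$, if $e$ lies on a component of type (b);
\item $1$, for any other node.
\end{itemize}

There are two ways for the total to be less than $1$. In the first, all nodes cut off two points and $\sum2w_e\leq2$. By \ref{halftwists} this gives $\sigma_1$, $\sigma_1^2$ or $\sigma_1\sigma_3$.

In the second there is one node, it lies on a component of type (b), and $w_e=\frac13$. Then $\gamma$ is supported in a disc with three marked points, and $\gamma^3=z_3$. Since $B_3/\langle z_3\rangle=\Z/2*\Z/3$, the braid $\gamma$ is conjugate to a power of $\sigma_1\sigma_2$. Its exponent sum is $2$, so it is conjugate to $\sigma_1\sigma_2$.
\end{proof}

\begin{corollary}
(Theorem \ref{thmC}) Suppose that $\Gamma$ contains no conjugate of $\sigma_1^2$, $\sigma_1\sigma_2$ or $\sigma_1\sigma_3$. Then $X_\Gamma$ has a non-zero pluricanonical form, and it is of general type if $N\geq8$.
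\end{corollary}

\begin{proof}
The group $\Gamma$ contains no conjugate of $\sigma_1$ either. By lemmas \ref{order} and \ref{list}, every invariant section of a multiple of $L=K+\frac13D_2$ is regular along every prime divisor of $X$. So it is a pluricanonical form on $X$. By (\ref{canonical}),
\[
L\sim_{\mathbb Q}\Big(\frac13-\frac2{N-1}\Big)D_2+\sum_{k\geq3}(b_k-1)D_k,
\qquad b_k-1\geq\frac{N-7}{N-1}.
\]
This is effective for $N\geq7$, and the product of the translates of a section is an invariant section. For $N\geq8$ all the coefficients are positive. Then $L$ is the sum of an effective divisor and a positive multiple of the ample divisor $K+D$. The invariant sections of a suitable multiple of $L$ therefore map $\Mbar_{0,N}/S_N$ birationally onto its image, and they give a generically finite map on $X$.
\end{proof}

\subsection{Galois Covers}

\begin{lemma}\label{normal}
Let $n\geq5$. A quotient of $\Gamma_n$ or $\Gamma_{n+1}^*$ that kills $\sigma_1\sigma_2$ or $\sigma_1\sigma_3$ also kills $\sigma_1^2$.
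\end{lemma}

\begin{proof}
We have $\sigma_i=\sigma_1^{-1}$ for $i=2$ or $3$, so $\sigma_i$ commutes with $\sigma_{i+1}$. By lemma \ref{arcs} the quotient is cyclic, and so $\sigma_i=\sigma_1$.
\end{proof}

\begin{corollary}\label{hyperelliptic}
Let $N\geq8$, and let $\Gamma\subset\Gamma_N$ be normal of finite index. Then $X_\Gamma$ is either a quotient of $M_{0,N}$ or of general type. The second case holds for each component of the moduli space of hyperelliptic curves of genus $g\geq3$ with full level $q\geq3$.
\end{corollary}

\begin{proof}
If $\sigma_1^2\in\Gamma$, then $\Gamma$ contains the kernel of $\Gamma_N\to S_N$. Otherwise theorem \ref{thmC} applies, by lemma \ref{normal}. For a level structure, $\Gamma$ is the kernel of $\Gamma_{2g+2}\to\Sp_{2g}(\Z/q)/\pm1$, and $\sigma_1$ maps to a transvection of order $q$.
\end{proof}

\begin{corollary}\label{largen}
Let $Y\to U_n$ be a rationally connected Galois cover with reduced group $\overline G$. Suppose that $n\geq7$, or that $n=6$ and $z_5\neq1$ in $\overline G$. Then $\sigma_1^2=1$ in $\overline G$.
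\end{corollary}

\begin{proof}
We use the notation of lemma \ref{reduction}. If $z_{n-1}\in\Gamma$ then $n\geq7$, and we apply theorem \ref{thmC} and lemma \ref{normal} to $\Gamma'\subset\Gamma_n$.

Otherwise we apply theorem \ref{thmC} to $\Gamma\subset\Gamma_{n+1}$. It gives an element of $\Gamma$ that is conjugate in $\Gamma_{n+1}$ to one of the three braids. This element fixes $*$, and it is not a twist about $*$ and one other point. So it is conjugate to the same braid within $\Gamma_{n+1}^*$, and lemma \ref{normal} applies.
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{thmC} fails for $N=6$, as the group $\Gamma(2,4)$ shows. For $N=7$, take $\Gamma=\ker(\Gamma_7\to\Z/3)$, which satisfies the hypothesis. Let $X_0$ be the normalisation of $(\P^1)^7/\!/(\mathrm{PGL}_2\times S_7)$ in $X_\Gamma$, and let $\omega$ be the invariant form with divisor $-\frac m3D_2$. No element of $S_7$ acts as a reflection on $M_{0,7}$, by lemma \ref{types}. Over the discriminant we have $a_ew_e=\frac23\cdot\frac32=1$. So $\omega$ has order zero along every prime divisor of $X_0$, and $X_\Gamma$ has Kodaira dimension zero.
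\end{remark}

\section{Covers with Five or Six Marked Points}\label{small}

\textbf{Section \ref*{small} Notation:} We take $N=5$ or $6$, and compute $A(E)$ with the weights $a_k=b_k$ of (\ref{canonical}). Thus $a_2=\frac12$ for $N=5$, while $a_2=\frac35$ and $a_3=\frac45$ for $N=6$. For suitable $m$ there is a rational $m$-canonical form $\omega$ with divisor $m\sum(a_k-1)D_k$. It is unique up to a scalar, so after squaring it is $S_N$-invariant.

\subsection{Cyclic Covers}

The form $\omega$ has no zeros on $M_{0,N}$. It therefore has an $m$th root $\Omega$ on Teichm\"uller space, on which $\Gamma_N$ acts by a character $\chi$. A transposition acts as a reflection $u\mapsto-u$ along a component of $D_2$, and there $\Omega$ is $u^{a_2}$ times a logarithmic volume form. Hence $\chi(\sigma_1)=e^{\pm\pi ia_2}$. So $\chi$ has order $4$ when $N=5$, and order $10$ when $N=6$.

\begin{lemma}\label{cyclic}
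The variety $Y_{n,d}$ is not rationally connected when $(n,d)$ is $(4,4)$, $(5,4)$, $(6,10)$ or $(5,5)$.
\end{lemma}

\begin{proof}
By lemma \ref{reduction} it dominates $X_\Gamma$, where $\Gamma$ is respectively
\[
\Gamma_5^*\cap\ker\chi,\qquad \Gamma_5\cap\ker\chi,\qquad \Gamma_6\cap\ker\chi,\qquad \Gamma_6^*\cap\ker\chi^2 .
\]
In the first three cases $\Omega$ descends to a rational canonical form on $X$. By lemma \ref{order}, its order along each prime divisor is an integer greater than $-1$. So it is regular.

In the last case $\Omega^2$ descends. By the same argument it suffices to show that $A(E)>\frac12$ whenever $E$ is not ordinary. Suppose that $A(E)\leq\frac12$. Since $h$ fixes $*$, some component is fixed and type (c3) does not occur. Types (c1), (c2) and (d) have $\alpha\geq\frac12$ and force a node, so they are excluded. A component of type (b) would be unique, and it would meet an unrotated component. This gives $A(E)\geq\frac13+\frac45\cdot\frac13>\frac12$.

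So \ref{halftwists} applies, and $A(E)\leq\frac12$ forces $\gamma$ to be a single half twist. But a half twist does not lie in $\ker\chi^2$.
\end{proof}

\subsection{Non-Cyclic Covers}

\begin{lemma}\label{noncyclic}
Let $\Lambda$ be $\Gamma_5$, $\Gamma_6$ or $\Gamma_6^*$, and let $\Gamma\subset\Lambda$ be normal of finite index with $\Lambda/\Gamma$ not cyclic. If $\Lambda=\Gamma_6^*$, assume that $z_4\notin\Gamma$. If $X_\Gamma$ has no non-zero pluricanonical form, then $\Gamma$ contains $\sigma_1^2$, $\sigma_1^3$ or $z_3$.
\end{lemma}

\begin{proof}
The form $\omega$ must have a pole on $X$. So there is a divisor $E$ that is not ordinary and has $A(E)<1$. By lemmas \ref{arcs} and \ref{monodromy}, $h$ takes no arc in a component of $C$ to a disjoint or adjacent arc.

\textit{Step 1: The rotated components.} If $h$ moved a component, then it would move a leaf, and so it would move an arc off itself. Hence every component is fixed, and all non-fixed special points are marked points. We now exclude the following:
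\begin{itemize}
\item Types (b) and (d). The circular arc between consecutive marked points is adjacent to its image.
\item Types (c2) and (c3). The component has marked points $\pm x$ and $\pm x'$. A general embedded path from $x^2$ to $x'^2$ lifts to two disjoint arcs, which $h$ exchanges.
\item Type (c1), when one of the fixed special points is a marked point other than $*$. Place that point at $0$. Then the arcs $[0,x]$ and $[0,-x]$ are adjacent.
\end{itemize}

Suppose a component of type (c1) remains. Then $N=6$, and all other rotated components have type (a), so every $w_e$ lies in $\frac12\Z$. If both fixed special points are nodes, then $A(E)\geq\frac12+2\cdot\frac3{10}>1$. So one of them is $*$, and the other is a node $e$ carrying three points. The inequality $A(E)<1$ forces $e$ to be the only node, with $w_e=\frac12$. Then $\gamma^2=T_e$ is conjugate in $\Lambda$ to $z_3$, and we are done.

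\textit{Step 2: Products of half twists.} We may now assume that \ref{halftwists} applies. Each half twist contributes at least $\frac14$ to $A(E)$. Each twist about a curve with three points on either side contributes $\frac45$. So either $\gamma$ is conjugate to $z_3$, or it is a product of at most three half twists, taken in disjoint discs with two marked points each. Each disc may be used more than once.

Suppose only one disc is used. If it contains $*$, then $\gamma$ is conjugate to $z_4$, which is excluded. Otherwise $\Gamma$ contains $\sigma_1^2$ or $\sigma_1^3$.

Suppose two discs are used. Then one factor is a single half twist $\sigma_c$. There is an arc $c'$ that is adjacent to $c$ and misses the other disc. Modulo $\Gamma$, the element $\sigma_c$ equals an element supported in that other disc, so it commutes with $\sigma_{c'}$. This contradicts lemma \ref{arcs}.

Suppose three discs are used. Then $\Lambda=\Gamma_6$, and we may take $\gamma=\sigma_1\sigma_3\sigma_5$. Modulo $\Gamma$, the element $\sigma_3\sigma_5\equiv\sigma_1^{-1}$ commutes with $\sigma_4$. The curve around the first two points also surrounds the last four, so
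\[
\sigma_1^2=(\sigma_3\sigma_4\sigma_5)^4=(\sigma_5\sigma_3\sigma_4)^4\equiv\sigma_1^{-4}\sigma_4^4 .
\]
Thus $\sigma_1^6\equiv\sigma_4^4$, and this element commutes with every $\sigma_i$. Its conjugate $\sigma_1^4$ is then central too, and hence so is $\sigma_1^2$. The quotient of $\Lambda/\Gamma$ by $\sigma_1^2$ is a quotient of $S_6$ that kills an odd permutation, so it is trivial. This makes $\Lambda/\Gamma$ cyclic, which is a contradiction.
\end{proof}

\subsection{The Exceptional Covers}

\begin{lemma}\label{quotients}
The action on homology in genus two gives isomorphisms
\[
\Gamma_6/\ncl{\sigma_1^3}\cong\PSp_4(\F_3)
\qquad\text{and}\qquad
\Gamma_6/\ncl{z_3}\cong\Sp_4(\Z)/\Gamma(2,4).
\]
The quotients of $\Gamma_6^*$ by the same relations are its images $\PSp_4(\F_3)$ and $2^4.S_5$ in these groups. Every proper quotient of any of these four groups kills $\sigma_1^2$.
\end{lemma}

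\begin{proof}
In $\Gamma_6$ we have $\sigma_5^2=z_4$. Modulo cubes, $\sigma_5$ is therefore a word in $\sigma_1,\sigma_2,\sigma_3$. So there are surjections
\[
\Gamma_6^*/\ncl{\sigma_1^3}\longrightarrow\Gamma_6/\ncl{\sigma_1^3}\longrightarrow\PSp_4(\F_3).
\]
By \ref{shephard} both are isomorphisms. This group is simple.

Now work modulo $\ncl{z_3}$, and set $u_i=\sigma_i^2$. Apply the lantern relation with boundary curves around $\{1,2\}$, $\{3\}$, $\{4\}$ and $\{5,6\}$. It gives $u_1u_5=u_3$. By symmetry $u_1u_3=u_5$, and hence $u_i^2=1$. The identity $z_3=u_1\sigma_2u_1\sigma_2$ and its conjugates give
\[
\sigma_iu_j\sigma_i^{-1}=u_ju_i\qquad\text{for } |i-j|=1 .
\]
So $u_ju_i$ has square $1$, and the $u_i$ commute. They generate a normal subgroup of order at most $16$, and the quotient by it is a quotient of $S_6$.

On the other hand, a lift of $z_3$ acts as $-1$ on one symplectic plane of the homology and as $+1$ on the other. It therefore lies in $\Gamma(2,4)$. Comparing orders with \ref{theta} gives the second isomorphism.

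Every curve that separates the six points into two triples has a side not containing $*$. So $z_3$ has the same normal closure in $\Gamma_6^*$ as in $\Gamma_6$. Finally, the displayed relations identify the subgroup $2^4$ with the even weight vectors in $\F_2^6$ modulo $(1,\dots,1)$. This module is faithful and irreducible for both $S_5$ and $S_6$. It therefore lies in every non-trivial normal subgroup of $2^4.S_5$ and of $2^4.S_6$.
\end{proof}

\begin{lemma}\label{unirational}
A cover whose reduced group is listed in theorem \ref{thmA}(3) is unirational.
\end{lemma}

\begin{proof}
By lemma \ref{reduction} it suffices to treat $X_\Gamma$. In case (a) it is dominated by $M_{0,n+1}$.

In case (b) with $n=5$, it is unirational by \ref{shephard} and \ref{theta}. Call this threefold $Z$. For $n=6$, the variety $X_\Gamma$ is generically a conic over $X_{\Gamma'}$. The threefold $Z$ dominates $X_{\Gamma'}$, and over $Z$ the conic has the rational point $*$. So $Z\times\P^1$ dominates $X_\Gamma$.

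In case (c), the element $z_5$ has exponent sum $20$, so it lies in $\Gamma$. Thus $X_\Gamma$ is generically the conic of \ref{conic} over $X_{\Gamma'}$. Normalise the invariants by $J_2=1$. Then
\[
\C(X_{\Gamma'})=\C(J_4,J_6,y),\qquad y^5=\disc .
\]
Setting $\xi_3=0$ shows that the conic has a point after we adjoin a solution $w$ of
\begin{align}\label{multisection}
w^2=c_{12}^2-c_{11}c_{22}.
\end{align}
The invariants $c_{11}$, $c_{12}$ and $c_{22}$ have degree at most $10$. So as polynomials in $J_4$, $J_6$ and $y$, they have degree at most one in $J_6$. Hence (\ref{multisection}) is an affine conic in $(w,J_6)$ over $\C(J_4,y)$. It has the smooth rational point
\[
J_6=-\tfrac16J_4,\qquad w=c_{12}=\tfrac23\big(J_4^2-\tfrac16J_4\big).
\]
So the field $\C(J_4,J_6,y,w)$ is rational, and $X_\Gamma$ is dominated by a rational variety.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}

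\begin{proof}[Proof of theorem \ref{thmB}]
For $n=2$ the discriminant is a coordinate, so let $n\geq3$. The reduced group of $Y_{n,r}$ is $\Z/d$. By lemma \ref{reduction} we may therefore take $r=d$. If $d\leq2$, the ordered roots give a parameterisation. The cases $(3,3)$ and $(4,3)$ are dominated by the covers in \ref{shephard}, and $(6,5)$ is part of lemma \ref{unirational}.

For the converse, note that $Y_{n,d}$ dominates $Y_{n,d'}$ whenever $d'$ divides $d$. Corollary \ref{largen} excludes $d\geq3$ when $n\geq7$. It also excludes $3\mid d$ when $n=6$. By lemma \ref{cyclic}, only $(3,6)$ and $(4,6)$ remain. For cubics and quartics we can write $\disc=I^3-J^2$, where $I$ and $J$ are algebraically independent polynomials in the coefficients. So $(I/y^2,J/y^3)$ maps $Y_{n,6}$ dominantly to an elliptic curve.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmA}]
Condition (1) implies (2), and (3) implies (1) by lemma \ref{unirational}. Suppose that $Y$ is rationally connected. If $\overline G$ is cyclic, then theorem \ref{thmB} and lemma \ref{reduction} show that it is on the list. If corollary \ref{largen} applies, then $\overline G$ is a quotient of $S_n$.

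In the remaining cases $\overline G$ is not cyclic, and we apply lemma \ref{noncyclic} to:
\begin{itemize}
\item $\Gamma'\subset\Gamma_6$, if $n=6$ and $z_5\in\Gamma$;
\item $\Gamma\subset\Gamma_6^*$, if $n=5$ and $z_4\notin\Gamma$;
\item $\Gamma'\subset\Gamma_5$, if $n=5$ and $z_4\in\Gamma$.
\end{itemize}
In each case one of $\sigma_1^2$, $\sigma_1^3$ and $z_3$ is trivial in $\overline G$. Moreover, $\overline G$ is a quotient of $\Gamma_6$ if $n=6$, and of $\Gamma_6^*$ if $n=5$. By lemma \ref{quotients} it belongs to case (a) or (b).
\end{proof}

\end{document}
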